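\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sd}{\operatorname{s}^{\mathrm{diff}}}
\newcommand{\dif}[1]{^{\langle #1\rangle}}
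\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Differential signature and log terminal singularities]{Differential Signature, Log Terminal Singularities, and Normalized Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential signature is an analogue of the $F$-signature that is defined in characteristic zero. We show that a normal complex singularity has differential signature one only if it is smooth, and that the signature of a klt singularity of dimension $d$ is at most its normalized volume divided by $d^d$.

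We also show that a normal $D$-simple singularity is of klt type if its anticanonical algebra is finitely generated, or if it is of log canonical type. The first statement removes the hypothesis of dense $F$-pure type from a theorem of Brenner, Jeffries, and N\'u\~nez-Betancourt. The second proves a conjecture of Mallory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In prime characteristic, the $F$-signature detects two basic classes of singularities. It equals one exactly for regular rings \cite{HL}, and it is positive exactly for strongly $F$-regular rings \cite{AL}. Brenner, Jeffries, and N\'u\~nez-Betancourt \cite{BJN} introduced a counterpart that needs no Frobenius map.

Let $(R,\m)$ be the local ring of a closed point on a complex variety of dimension $d$. Write $D^n_R$ for the $\CC$-linear differential operators on $R$ of order at most $n$. The \emph{differential powers} of $\m$ and the \emph{differential signature} of $R$ are
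\[
\m\dif{n}=\{f\in R \mid D^{n-1}_R f\subseteq \m\},\qquad
\sd(R)=\limsup_{n\to\infty}\frac{\lambda(R/\m\dif{n})}{n^d/d!},
\]
where $\lambda$ denotes length. The ring $R$ is \emph{$D$-simple} if every nonzero element is sent to $1$ by some differential operator. The following properties are established in \cite{BJN}.
\begin{itemize}
\item[(i)] One has $0\le\sd(R)\le 1$, and regular rings have $\sd(R)=1$.
\item[(ii)] If $\sd(R)>0$, then $R$ is $D$-simple.
\item[(iii)] A normal ring with $\sd(R)>0$ is log terminal, provided that it has dense $F$-pure type and its anticanonical algebra is finitely generated.
\end{itemize}
Some singular nonnormal rings have signature one, and \cite[\S4.5]{BJN} asks whether a normal one can.

Mallory \cite{Mal} showed that the cone over a smooth cubic surface is not $D$-simple, so the converse of (iii) fails. He also showed that a normal $\QQ$-Gorenstein $D$-simple ring is klt if it is standard graded with an isolated singularity, extending \cite[\S4.7]{BJN}. By Smith's theorem \cite{Smi}, an $F$-finite $F$-pure domain is $D$-simple if and only if it is strongly $F$-regular. In analogy with this, Mallory's conjecture predicts that $D$-simple rings of log canonical type are of klt type; see \cite[Remark~8.5]{Mal} and \cite[Conjecture~1.2]{Kim}. Recently, Kim \cite{Kim} proved that a $D$-simple geometric generic fiber of a family is of klt type when a dense set of closed fibers is.

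Our first result needs no grading and no assumption on reductions modulo $p$.

\begin{main}\label{A}
Let $R$ be normal and $D$-simple; for instance, let $R$ be normal with $\sd(R)>0$.
\begin{enumerate}
\item There is a small projective birational morphism $Y\to\Spec R$ with $Y$ $\QQ$-factorial and klt, and $K_Y$ nef. In particular, the canonical algebra of $R$ is finitely generated. (Theorem~\ref{small})
\item If the anticanonical algebra of $R$ is finitely generated, then $R$ is of klt type. If $R$ is $\QQ$-Gorenstein, then $R$ is klt. (Corollary~\ref{fg})
\item If $R$ is of log canonical type, then $R$ is of klt type. (Theorem~\ref{lctype})
\end{enumerate}
\end{main}

Next we sharpen the upper bound in (i) in terms of Li's normalized volume \cite{Li}.

\begin{main}[Theorem~\ref{volume}]\label{B}
If $R$ is klt, then $\sd(R)\le \nvol(R)/d^d$.
\end{main}

Equality holds for quotients by finite groups $G$ without pseudoreflections, where both sides equal $1/|G|$. Combining the two theorems with a count of jets along a curve, we answer the question above for all normal rings.

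\begin{main}[Theorem~\ref{regular}]\label{C}
Let $R$ be normal. Then $\sd(R)=1$ if and only if $R$ is regular. Moreover, if $R$ is not regular, then
\[
\sd(R)\le 2\left(1-\tfrac1d\right)^d<0.74 .
\]
\end{main}

For Theorem~\ref{A}, we run a minimal model program over $\Spec R$ and apply the semipositivity theorem of Campana and P\u{a}un \cite{CP} on the exceptional divisors that survive. This extends the use of semistability and of Miyaoka's theorem in the graded case \cite{BJN,Mal}. The general strategy resembles the extension theorems for differential forms \cite{GKKP}.

Kim \cite[Lemma~2.5]{Kim}, following Xu and Zhuang \cite{XZ26}, bounded the pole order of an operator along a Koll\'ar component of a singularity already known to be klt. Theorem~\ref{B} uses that method and the slope estimate in the preprint \cite{XZ26}. For $d\geq4$, the explicit constant in Theorem~\ref{C} also uses the preprint \cite{ODP}. Theorem~\ref{A} uses neither preprint.

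Two natural statements remain unproved here. We do not show that every normal $D$-simple ring is of klt type: a counterexample would have to be neither of log canonical type nor have finitely generated anticanonical algebra. Also, the constant in Theorem~\ref{C} is optimal for $d=2$, but we do not know the optimal constant for $d\geq3$.

\section{Poles of differential operators}\label{poles}

In this section we bound the poles of a differential operator on a minimal model.

We work over $\CC$ and follow \cite{KM,Kol} for singularities of pairs. Boundaries are effective $\QQ$-divisors, and $A_{X,\Delta}$ is the log discrepancy. A normal variety $X$ is of \emph{klt type} (respectively, \emph{lc type}) if $(X,\Delta)$ is klt (respectively, lc) for some boundary $\Delta$. Its \emph{canonical} and \emph{anticanonical algebras} are $\bigoplus_{m\ge0}\cO_X(mK_X)$ and $\bigoplus_{m\ge0}\cO_X(-mK_X)$. Throughout, $X$ is a normal affine variety of dimension $d\ge2$. On a variety projective over $X$, the words nef and ample are meant over $X$.

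\subsection{Pole orders}

A differential operator on $X$ extends uniquely to the function field $\CC(X)$.

\begin{definition}
Let $\delta\ne0$ be a differential operator on $X$, and let $S$ be a prime divisor over $X$. The \emph{pole order} of $\delta$ along $S$ is
\[
p_S(\delta)=\sup\{\ord_S(f)-\ord_S(\delta f)\mid 0\neq f\in\CC(X)\}.
\]
\end{definition}

Choose coordinates $t,z_2,\dots,z_d$ at the generic point of $S$, with $S=\{t=0\}$, and write
\[
\delta=\sum_\alpha b_\alpha\,(t\partial_t)^{\alpha_1}\partial_{z_2}^{\alpha_2}\cdots\partial_{z_d}^{\alpha_d},\qquad p=\max_\alpha(-\ord_S b_\alpha).
\]
For $k\in\ZZ$, the operator $t^{p-k}\delta t^k$ preserves the valuation ring of $S$ and its maximal ideal. On $\CC(S)$ it induces
\begin{equation}\label{initial}
\bar\delta_k=\sum_\alpha (t^pb_\alpha)|_S\;k^{\alpha_1}\,\partial_{z_2}^{\alpha_2}\cdots\partial_{z_d}^{\alpha_d},
\end{equation}
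which is nonzero for all but finitely many $k$. Hence $p_S(\delta)=p$.

Suppose that $\delta$ has order at most $n$ and is regular off a simple normal crossing divisor $E=\sum E_j$ on a smooth variety. Let $\cD^n(-\log E)$ be the locally free sheaf spanned by products of at most $n$ logarithmic vector fields. Checking in codimension one, we see that
\begin{equation}\label{logsection}
\delta \text{ is a section of } \cO(P)\otimes\cD^n(-\log E),\qquad\text{where } P=\sum p_{E_j}(\delta)E_j.
\end{equation}
We also note that if $Y\to X$ is a small proper birational morphism with $Y$ normal, then $\delta$ preserves $\cO_Y$. Indeed, it preserves the local ring of each prime divisor of $Y$.

\subsection{Semipositivity}

Let $F$ be a normal variety and $\sigma$ a rational section of $\Sym^iT_F$. At the generic point of a prime divisor $G$, take coordinates $w,w_2,\dots$ with $G=\{w=0\}$, and write $\sigma=\sum a_\alpha(w\partial_w)^{\alpha_1}\partial_{w_2}^{\alpha_2}\cdots$. Given $\QQ$-divisors $\Delta$ and $N$, consider the condition
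\begin{equation}\label{orb}
\ord_G(a_\alpha)\ \ge\ -\coeff_G N-\alpha_1(1-\coeff_G\Delta)\qquad\text{for all }\alpha.
\end{equation}

\begin{lemma}\label{cp}
Let $(F,\Delta)$ be a projective lc pair with $K_F+\Delta$ pseudoeffective, and let $N$ be $\QQ$-Cartier. If some $\sigma\neq0$ satisfies \eqref{orb} for every prime divisor $G$, then $N$ is pseudoeffective.
\end{lemma}

\begin{proof}
If $i=0$, then $\dv(\sigma)+N\ge0$, so assume $i>0$. Pass to a log resolution. Replace $\Delta$ by its strict transform plus the reduced exceptional divisor, and replace $N$ by its pullback plus a large exceptional divisor. The hypotheses persist, and pseudoeffectivity is preserved by pushforward. Thus we may assume that $(F,\Delta)$ is log smooth.

Let $\rho\colon F'\to F$ be a cover adapted to $\Delta$, and let $\mathcal T$ be the orbifold tangent bundle on $F'$. Over $G$ it is generated by $w^{b}\partial_w,\partial_{w_2},\dots$, where $b=\coeff_G\Delta$. By \cite[Theorem~1.3]{CP}, every quotient $\mathcal Q$ of a tensor power of $\mathcal T^\vee$ satisfies $c_1(\mathcal Q)\cdot\rho^*\gamma\ge0$ for every movable curve class $\gamma$ on $F$.

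Condition \eqref{orb} says that $\sigma$ is a section of $\Sym^i\mathcal T\otimes\cO(\lfloor\rho^*N\rfloor)$. It therefore gives a nonzero map $(\mathcal T^\vee)^{\otimes i}\to\cO(\lfloor\rho^*N\rfloor)$. Taking $\mathcal Q$ to be its image yields $N\cdot\gamma\ge0$ for all movable $\gamma$. So $N$ is pseudoeffective by \cite{BDPP}.
\end{proof}

The next proposition is our main tool.

\begin{proposition}\label{key}
Let $\pi\colon Y\to X$ be a projective birational morphism with $Y$ $\QQ$-factorial, and let $E=\sum E_j$ be its reduced exceptional divisor. Let $\Gamma$ be a boundary with $\lfloor\Gamma\rfloor=0$ such that $(Y,E+\Gamma)$ is dlt and $K_Y+E+\Gamma$ is nef.

Let $\delta\ne0$ be a differential operator on $X$ of order at most $n$, and set $P=\sum p_{E_j}(\delta)E_j$. Then, for every $j$, the divisor $P+n\Gamma$ is pseudoeffective on each component $F$ of the geometric generic fiber of $E_j\to\pi(E_j)$.
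\end{proposition}

\begin{proof}
Put $S=E_j$, $W=\pi(S)$, and $p=p_S(\delta)$. By dlt adjunction \cite[Chapter~4]{Kol}, $S$ is normal, $(K_Y+E)|_S=K_S+B$ for a boundary $B$, and $(S,B+\Gamma|_S)$ is lc. Set $\Delta=(B+\Gamma|_S)|_F$. Then $(F,\Delta)$ is a projective lc pair with $K_F+\Delta$ nef. It is defined over $\overline{\CC(W)}$, a field isomorphic to $\CC$.

Choose $t$ and $k$ as in \eqref{initial} with $\bar\delta_k\ne0$. Among the nonzero iterated commutators of $\bar\delta_k$ with functions from $\cO(X)$, including $\bar\delta_k$ itself, choose one of maximal length. It commutes with $\cO(W)$, so it is $\CC(W)$-linear. Its principal symbol $\sigma$ is a nonzero rational section of $\Sym^iT_{S/W}$ for some $i\le n$. Let $N_0=P-p\dv(t)$. This divisor is linearly equivalent to $P$ and does not contain $S$.

Let $G\subset S$ be a prime divisor dominating $W$, and let $b=\coeff_GB$. Near the generic point of $G$ we choose a chart $\widetilde Y\to Y$ as follows.
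\begin{itemize}
\item If $G$ lies on a second component of $E$, then $(Y,E)$ has simple normal crossings there and $b=1$. Take $\widetilde Y=Y$.
\item Otherwise $(Y,S)$ is plt there. Take the index one cover of $S$, which is \'etale in codimension one. The preimage $\widetilde S$ of $S$ is a normal Cartier divisor. Hence $\widetilde S$ and $\widetilde Y$ are smooth at the generic point of a divisor $\widetilde G$ over $G$. If $\widetilde S\to S$ has ramification index $r$ along $\widetilde G$, then adjunction and the Hurwitz formula give $b=1-1/r$.
\end{itemize}
In both cases \eqref{logsection} applies on $\widetilde Y$. Let $u$ and $g$ be local equations of $\widetilde S$ and of the pullback of $P$, and put $h=t/u$. Then
\[
t^{p-k}\delta t^k=(t^p/g)\;h^{-k}\,(u^{-k}g\,\delta\, u^k)\,h^k .
\]
The operator $u^{-k}g\,\delta\,u^k$ is logarithmic. It therefore induces a regular operator on $\widetilde S$, which in the first case is logarithmic along $G$. These properties survive commutators with regular functions. Conjugation by $h^k$ does not change principal symbols, and $t^p/g$ is a local equation of $-N_0$.

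In the second case, $T_{\widetilde S}$ is generated by $w^{-1/r}w\partial_w,\partial_{w_2},\dots$, up to units. So in both cases the coefficients of $\sigma$ satisfy
\[
\ord_G(a_\alpha)\ge-\coeff_G(N_0|_S)-\alpha_1(1-b).
\]
Here we include a transcendence basis of $\CC(W)$ among the coordinates, so that these inequalities pass to $F$. Since $\alpha_1\le n$, they imply \eqref{orb} for the boundary $\Delta$ and the divisor $N=(N_0+n\Gamma)|_F$. Now apply Lemma~\ref{cp}.
\end{proof}

\section{$D$-simplicity and log terminal singularities}

In this section we prove Theorem~\ref{A}. Only one operator is needed.

\begin{setup}\label{setup}
The function $c\in\cO(X)$ vanishes on the singular locus of $X$, and $\delta$ is a differential operator on $X$, of order at most $n$ with $n\geq1$, such that $\delta(c)=1$.
\end{setup}

If $\cO_{X,x}$ is $D$-simple, then Setup~\ref{setup} holds after shrinking $X$ around $x$. For every divisor $S$ over $X$, the definition of pole order gives
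\begin{equation}\label{lower}
p_S(\delta)\ge\ord_S(c).
\end{equation}

\subsection{A small klt model}

By a \emph{good resolution} we mean a log resolution $Y_1\to X$ that is an isomorphism over the smooth locus, together with an effective exceptional divisor $\Theta$ such that $-\Theta$ is ample. Such resolutions exist, and can be chosen to principalize given fractional ideals that are invertible on the smooth locus. We denote a divisor on $Y_1$ and its pushforwards by the same letter.

\begin{lemma}\label{mmp}
Let $H$ be an ample $\QQ$-divisor on a good resolution $Y_1$. There are a birational contraction $Y_1\dashrightarrow Y$ over $X$ and a boundary $\Gamma\sim_\QQ H$ on $Y$ that satisfy the hypotheses of Proposition~\ref{key}.
\end{lemma}

\begin{proof}
Choose a general $\Gamma\sim_\QQ H$ on $Y_1$ with small coefficients, so that $(Y_1,E+\Gamma)$ is log smooth. As $H$ is ample, $E+\Gamma$ is $\QQ$-linearly equivalent to a klt boundary. By \cite[Corollary~1.4.2]{BCHM}, a $(K_{Y_1}+E+\Gamma)$-minimal model program with scaling over $X$ terminates. It ends with a minimal model, because $Y_1\to X$ is birational. Its steps preserve $\QQ$-factoriality and the dlt property.
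\end{proof}

We use the negativity lemma \cite[Lemma~3.6.2]{BCHM} in two forms. Let $Q$ be an exceptional $\QQ$-divisor on a $\QQ$-factorial $Y$ that is projective and birational over $X$.
\begin{itemize}
\item[(N1)] If $Q$ is effective and nonzero, then one of its components is covered by complete curves on which $Q$ is negative.
\item[(N2)] If $Q$ is numerically the sum of a nef divisor and an effective divisor without exceptional components, then $Q\le0$.
\end{itemize}

\begin{theorem}\label{small}
In Setup~\ref{setup}, there is a small projective birational morphism $Y\to X$ such that $Y$ is $\QQ$-factorial and klt, and $K_Y$ is nef. The canonical algebra of $X$ is finitely generated.
\end{theorem}

\begin{proof}
Take a good resolution. Every exceptional divisor $E_j$ lies over the singular locus, so $\ord_{E_j}(c)>0$. Choose a rational $\varepsilon>0$ with $n\varepsilon\coeff_{E_j}\Theta<\ord_{E_j}(c)$ for all $j$, and apply Lemma~\ref{mmp} to $H=-\varepsilon\Theta$.

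On the resulting model $Y$ we have $P+n\Gamma\sim_\QQ P-n\varepsilon\Theta$. By \eqref{lower}, the right side has positive coefficient along every exceptional divisor of $Y$. If there were such a divisor, (N1) would contradict Proposition~\ref{key}. Hence $Y\to X$ is small.

It follows that $\Gamma\sim_\QQ0$, that $Y$ is klt, and that $K_Y$ is nef. By the base point free theorem $K_Y$ is semiample. Its section ring is the canonical algebra of $X$.
\end{proof}

\begin{corollary}\label{fg}
In Setup~\ref{setup}, if $X$ is $\QQ$-Gorenstein, then it is klt. If the anticanonical algebra of $X$ is finitely generated, then $X$ is of klt type.
\end{corollary}

\begin{proof}
If $K_X$ is $\QQ$-Cartier, then the small morphism of Theorem~\ref{small} is crepant, so $X$ is klt.

For the second claim, let $X'$ be the $\Proj$ of the anticanonical algebra. Then $X'$ is normal, $X'\to X$ is small and an isomorphism over the smooth locus, and $-K_{X'}$ is ample \cite[Lemma~6.2]{KM}. So $\delta$ and $c$ satisfy Setup~\ref{setup} on each affine open subset of $X'$. By the first claim, $X'$ is klt. For a general $\Delta'\sim_\QQ-K_{X'}$, the pair $(X',\Delta')$ is klt and crepant to its pushforward on $X$.
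\end{proof}

\subsection{Anticanonical systems}

Without finite generation, we approximate the anticanonical algebra by its graded pieces. Fix a canonical divisor $K_X$ and let $m\geq2$. On a resolution $Y'$ that principalizes $\cO_X(-mK_X)$, with reduced exceptional divisor $E=\sum E_j$, write
\[
\cO_X(-mK_X)\cdot\cO_{Y'}=\cO_{Y'}(mM_m),\qquad K_{Y'}+E+M_m=\sum a_m(E_j)E_j.
\]
The divisor $M_m$ is semiample and compatible with pullback. The following facts are standard; see \cite{dFH}.
\begin{itemize}
\item If $m$ divides $m'$, then $a_m\le a_{m'}$.
\item If $\Delta$ is a boundary with $m(K_X+\Delta)\sim0$, then $A_{X,\Delta}\le a_m$.
\item If $a_m\ge0$ and $\Delta_m\in\frac1m|{-mK_X}|$ is general, then $(X,\Delta_m)$ is lc. Its lc places are exactly the divisors with $a_m=0$.
\end{itemize}

Let $W\subset X$ be irreducible and closed of codimension $e\ge2$, and let $(\cO_{X,W},\n)$ be its local ring. On sufficiently high resolutions, write $\n\cO=\cO(-Z)$. In the next lemma, divisors and intersection numbers are taken over $\Spec\cO_{X,W}$.

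\begin{lemma}\label{mass}
\begin{enumerate}
\item If $L$ and $L'$ are nef, and $L-L'$ is effective and supported over $\n$, then $L^{e-1}\cdot Z\le (L')^{e-1}\cdot Z$.
\item If the anticanonical algebra is finitely generated on $X\setminus W$, then $M_m^{e-1}\cdot Z\to0$ along the sequence $m=k!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $-Z$ is nef, part (1) follows from
\[
\big(L^{e-1}-(L')^{e-1}\big)\cdot Z=-\sum_{i=0}^{e-2}(L-L')\cdot(-Z)\cdot L^i\cdot(L')^{e-2-i}\le0 .
\]

For (2), choose a map $X\to\mathbb A^{d-e}$ that is generically finite on $W$, pass to the geometric generic fiber, and shrink around a point of $W$. This preserves normality, the sheaves $\cO(-mK_X)$, and the intersection numbers. So we may assume that $W$ is a closed point and $\dim X=e$.

Take a normal projective compactification $\overline X$ with an ample Cartier divisor $H$ supported on $\overline X\setminus X$. Choose $m_0$ such that $\bigoplus_k\cO(-km_0K_X)$ is generated in degree one on $X\setminus W$. Choose $\ell$ such that $\Xi=-K_{\overline X}+\ell H$ is big and $\cO(m_0\Xi)$ is globally generated. For $m$ divisible by $m_0$, let $\cO(mB_m)$ be the sheaf generated by $H^0(\overline X,m\Xi)$ on a high resolution. Over $X$, the divisor $M_m-B_m$ is effective and supported over $W$. By (1), it suffices to show that $B_m^{e-1}\cdot Z\to0$.

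Write $\Xi=\Xi_1-\Xi_2$ with $\Xi_1$ Cartier and $\Xi_2$ effective. On a fixed resolution of $\overline X$ on which $Z$ is defined, let $\zeta$ be the pullback of $\Xi_1$ minus the strict transform of $\Xi_2$. Then
\[
H^0(m\zeta)=H^0(m(\zeta+Z))=H^0(m\Xi)\qquad\text{for all }m.
\]
So $\zeta+Z$ pulls back to $B_m+(F_m+Z)$ with $F_m\ge0$. By Fujita approximation, $B_m^e\to\vol(\zeta+Z)$. The orthogonality estimate (\cite[Theorem~4.1]{BDPP}, \cite[\S11.4]{Laz}) gives
\[
\big(B_m^{e-1}\cdot(F_m+Z)\big)^2\le C\big(\vol(\zeta+Z)-B_m^e\big),
\]
with $C$ independent of $m$. The claim follows.
\end{proof}

\subsection{Singularities of log canonical type}

We now prove Mallory's conjecture. The idea is that a persistent lc center would force a lower bound on $M_m^{e-1}\cdot Z$ that is independent of $m$.

\begin{theorem}\label{lctype}
In Setup~\ref{setup}, suppose that $(X,\Delta)$ is lc for some boundary with $K_X+\Delta\sim_\QQ0$. Then $X$ is of klt type.
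\end{theorem}

Note that the condition $K_X+\Delta\sim_\QQ0$ holds for any lc pair after shrinking around a point.

\begin{proof}
\emph{Step 1: localization.} For divisible $m$ we have $a_m\ge0$. The non-klt locus $W_m$ of $(X,\Delta_m)$ lies in the singular locus of $X$, and it shrinks as $m$ becomes more divisible. Suppose that $X$ is not of klt type, so that no $W_m$ is empty. Choose $m_0$ with $W_{m_0}$ minimal. From now on, $m$ is a multiple of $m_0$.

After passing to an affine open subset, $(X,\Delta_{m_0})$ has exactly one lc center $W$. Then for each $m$ there is a divisor with $a_m=0$, and every such divisor is an lc place of $(X,\Delta_{m_0})$ with center $W$. Since $X\setminus W$ is of klt type, its anticanonical algebra is finitely generated \cite{BCHM}. Enlarging $m_0$, we may assume that all the $M_m$ agree over $X\setminus W$. Let $e$, $\n$, and $Z$ be as in Lemma~\ref{mass}.

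\smallskip
\emph{Step 2: constants independent of $m$.} Fix a log resolution of $(X,\Delta_{m_0})$, and let $v=\ord_S$ with $a_m(S)=0$. Then $v$ is a monomial valuation at the generic point of a stratum $V$ of this resolution. The components through $V$ lie over $W$, so the weights of $v$ have sum at most $v(\n)$. Logarithmic vector fields do not decrease $v$. Hence \eqref{logsection} and \eqref{lower} give
\begin{equation}\label{uniform}
v(\n)\le p_S(\delta)\le C\,v(\n),\qquad v\le v(\n)\ord_V\ \text{ on }\cO_{X,W},
\end{equation}
where $C$ depends only on $\delta$ and the fixed resolution. There are finitely many strata $V$. By Izumi's theorem, each $\ord_V$ has positive volume on $\cO_{X,W}$. Let $\kappa>0$ be the least of these volumes.

\smallskip
\emph{Step 3: a model on which $M_m$ is almost nef.} Fix $m$, and take a good resolution $Y_1$ on which $M_m$ and $Z$ are defined. For rational $0<\mu,t\le1$, apply Lemma~\ref{mmp} to $H=(1+\mu)M_m-\mu t\Theta$. On the resulting model $Y$, put $L=M_m-t\Theta$. Then
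\[
K_Y+E+\Gamma\sim_\QQ\sum a_m(E_j)E_j+\mu L,\qquad \Gamma\sim_\QQ(1+\mu)L+t\Theta .
\]

On $Y_1$, choose an effective $\QQ$-divisor $N$ without exceptional components such that $M_m+N\sim_\QQ\sum c_jE_j$. By (N2), on $Y$ we have
\[
\sum\big(a_m(E_j)+\mu c_j\big)E_j-\mu t\Theta\le0 .
\]
Fix $\mu$ small in terms of $Y_1$. Then every $E_j$ that survives on $Y$ has $a_m(E_j)=0$, and so $L$ is nef.

At least one $E_j$ survives. Otherwise $Y\to X$ is small and $(Y,\frac1{1+\mu}\Gamma)$ is a klt pair with $\QQ$-trivial log canonical class. Then $a_{m'}>0$ for divisible $m'$, contrary to Step~1.

\smallskip
\emph{Step 4: a lower bound.} Write $v_j=\ord_{E_j}$ and $Q=P+nt\Theta=\sum q_jE_j$ on $Y$. For small $t$, \eqref{uniform} gives $v_j(\n)\le q_j\le2C\,v_j(\n)$. Let $F_j$ be the generic fiber of $E_j\to W$. Since $L$ is nef, Proposition~\ref{key} shows that $2nL+Q$ is pseudoeffective on $F_j$. Therefore
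\begin{equation}\label{volF}
\vol(-Q|_{F_j})\le(2n)^{e-1}\,L^{e-1}\cdot F_j .
\end{equation}

For real $s\geq0$, set
\[
\fa_s=\{f\in\cO_{X,W}\mid v_j(f)\ge sq_j\text{ for all }j\},
\]
and define $\fa_{>s}$ with strict inequalities. Choose a uniformizer $t_j$ for $v_j$. The maps $f\mapsto(f/t_j^{sq_j})|_{F_j}$ give an embedding
\[
\fa_s/\fa_{>s}\hookrightarrow\bigoplus_{j:\ sq_j\in\ZZ}H^0\big(F_j,\lfloor s(q_j\dv t_j-Q)|_{F_j}\rfloor\big).
\]
Summing over $s<k$, we get
\[
\lambda(\cO_{X,W}/\fa_k)\le\frac{k^e}{e!}\sum_jq_j\vol(-Q|_{F_j})+o(k^e).
\]
On the other hand, \eqref{uniform} shows that $\fa_k\subseteq\{\ord_V\ge k\}$ for some stratum $V$. Combining this with \eqref{volF}, and pulling $L$ back to a common resolution of $Y$ and $Y_1$, we obtain
\begin{equation}\label{masslower}
\kappa\le2C(2n)^{e-1}\sum_jv_j(\n)\,L^{e-1}\cdot F_j\le2C(2n)^{e-1}\,L^{e-1}\cdot Z .
\end{equation}

\smallskip
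\emph{Step 5: an upper bound.} Over $X\setminus W$, the morphism $Y\to X$ is small and $L=-K_Y$ is nef. So $L$ is semiample there, by the base point free theorem. Its pullback therefore agrees with $M_k$ for divisible $k$, and hence with $M_m$. Thus, on the common resolution, $L-M_m$ is supported over $W$.

Choose $C'$, independent of $t$, such that $\Theta\le C'Z$ along the components of $Z$ on $Y_1$. The divisor $M_m-tC'Z$ is nef, and its pushforward to $Y$ is at most $L$. By the negativity lemma, $M_m-tC'Z\le L$ on the common resolution. Lemma~\ref{mass}(1) now gives
\[
L^{e-1}\cdot Z\le(M_m-tC'Z)^{e-1}\cdot Z .
\]
Letting $t\to0$ in \eqref{masslower}, we find $\kappa\le2C(2n)^{e-1}M_m^{e-1}\cdot Z$. Since $\kappa$ and $C$ do not depend on $m$, this contradicts Lemma~\ref{mass}(2).
\end{proof}

\section{Comparison with normalized volume}

In this section $(R,\m)=\cO_{X,x}$ is klt, and $A=A_X$. The \emph{normalized volume} is
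\[
\nvol(R)=\inf_vA(v)^d\vol(v),\qquad \vol(v)=\lim_{k\to\infty}\frac{\lambda(R/\{v\ge k\})}{k^d/d!},
\]
where $v$ ranges over the real valuations centered at $x$ with $A(v)<\infty$ \cite{Li}.

\subsection{Koll\'ar components}

A \emph{Koll\'ar component} over $x$ is the exceptional divisor $S$ of a birational morphism $Y\to X$, an isomorphism away from $x$, such that $(Y,S)$ is plt and $-S$ is ample. Adjunction gives a log Fano pair $(S,\Delta_S)$. Set $H=-(K_S+\Delta_S)$, and let $\beta(S)$ be the minimum of $1$ and the stability threshold of $(S,\Delta_S)$.

Let $\mathcal Y\to Y$ be the index one covering stack of $S$, and let $\mathcal S$ be the preimage of $S$. Both are smooth at the codimension one points of $\mathcal S$. Let $\mathcal E=\Omega_{\mathcal Y}(\log\mathcal S)|_{\mathcal S}$, extended reflexively from that locus. Degrees and slopes are taken against $H^{d-2}$; they are computed on a finite cover and divided by its degree. Adjunction gives
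\[
\operatorname{rank}\mathcal E=d,\qquad \deg\mathcal E=-H^{d-1},\qquad\deg\cO(\mathcal S)|_{\mathcal S}=-H^{d-1}/A(S).
\]
We use the following estimate from \cite[Lemmas~5.5, 5.6, and~5.9]{XZ26}, in the form given in the proof of \cite[Lemma~2.5]{Kim}:
\begin{equation}\label{xz}
\mu_{\max}(\mathcal E)\le-\frac{\beta(S)}{d}\,H^{d-1}.
\end{equation}

Kim proved the next lemma without the factor involving $\beta(S)$, and predicted this refinement in \cite[Remark~2.6]{Kim}.

\begin{lemma}\label{kollar}
If $0\ne\delta\in D^n_R$, then $p_S(\delta)\le n\big(1-\frac{d-1}{d}\beta(S)\big)A(S)$.
\end{lemma}

\begin{proof}
By \eqref{xz}, each Harder--Narasimhan factor of $\mathcal E^\vee$ has slope at least $\beta(S)H^{d-1}/d$. Since $\mathcal E^\vee$ has rank $d$ and degree $H^{d-1}$, it follows that
\[
\mu_{\max}(\mathcal E^\vee)\le\Big(1-\tfrac{d-1}{d}\beta(S)\Big)H^{d-1}.
\]
Let $p=p_S(\delta)$. By \eqref{logsection}, $\delta$ restricts, in codimension one on $\mathcal S$, to a nonzero section of $\cO(p\mathcal S)\otimes\cD^n(-\log\mathcal S)|_{\mathcal S}$. Its leading term for the order filtration is a nonzero section of $\cO(p\mathcal S)\otimes\Sym^i\mathcal E^\vee$ for some $i\le n$. In characteristic zero, $\mu_{\max}(\Sym^i\mathcal E^\vee)=i\,\mu_{\max}(\mathcal E^\vee)$. Hence $pH^{d-1}/A(S)\le i\,\mu_{\max}(\mathcal E^\vee)$, as required.
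\end{proof}

\subsection{The minimizing valuation}

We recall the stable degeneration theorem \cite{LX18,XZ25}. The normalized volume is attained by a valuation $v$, and $R_0=\gr_vR$ is a finitely generated klt domain. The value group grades $R_0=\bigoplus_\chi R_\chi$ by the characters of a torus $T$, and $v$ corresponds to a vector $\xi_0$ in the Reeb cone. The weight valuation of $\xi_0$ minimizes the normalized volume at the vertex of $\Spec R_0$, and $A(\xi_0)=A(v)$.

The function $A$ is linear on the Reeb cone. Each primitive integral vector $\xi$ in this cone defines a Koll\'ar component $S_\xi$ over the vertex. With the grading by $\xi$, one has $R_0=\bigoplus_kH^0(S_\xi,kL)$ for an ample $\QQ$-divisor $L$ with $H\sim_\QQ A(\xi)L$.

The following lemma comes from the usual first variation of the normalized volume, as in \cite{LX18}. We include the computation.

\begin{lemma}\label{approx}
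As the ray of $\xi$ approaches the ray of $\xi_0$, one has $\beta(S_\xi)\to1$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. If the rays are close, we can rescale $\xi_0$ so that $A(\xi_0)\ge A(\xi)/(1+\varepsilon)$ and
\[
(1+\varepsilon)^{-1}\le\langle\chi,\xi_0\rangle/\langle\chi,\xi\rangle\le1+\varepsilon
\]
for all nonzero weights $\chi$ of $R_0$.

Let $F$ be a $T$-invariant prime divisor over $S_\xi$, with log discrepancy $A(F)$ for the log Fano pair. For $t\ge0$, define a $T$-invariant valuation by $v_t(f)=\langle\chi,\xi_0\rangle+t\ord_F(f)$ for $f\in R_\chi$. Then $A(v_t)=A(\xi_0)+tA(F)$.

Take a basis of $H^0(S_\xi,kL)$ consisting of weight vectors $f$ and compatible with the filtration by $\ord_F$. Let $\nu$ be the limit, as $k\to\infty$, of the probability distribution of the pairs $(a,b)=(\langle\chi,\xi_0\rangle/k,\ \ord_F(f)/k)$. Counting basis elements gives
\[
\vol(v_t)=\vol(\xi)\int(a+tb)^{-d}\,d\nu .
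\]
The derivative of $A(v_t)^d\vol(v_t)$ at $t=0$ is nonnegative. That is,
\[
A(F)\int a^{-d}\,d\nu\ge A(\xi_0)\int b\,a^{-d-1}\,d\nu .
\]
Hence $A(F)\ge(1+\varepsilon)^{-2d-2}A(\xi)\int b\,d\nu$. The number $A(\xi)\int b\,d\nu$ is the expected vanishing order of $H$ along $F$. A stability threshold below one is the infimum of the ratio of these two quantities over $T$-invariant divisors \cite{Zhu}. So $\beta(S_\xi)\ge(1+\varepsilon)^{-2d-2}$.
\end{proof}

\begin{theorem}\label{volume}
Let $R$ be klt, and let $v$ minimize the normalized volume. Then
\[
v(\delta f)\ge v(f)-\frac{n}{d}A(v)\qquad\text{for all }\delta\in D^n_R\text{ and }f\in R.
\]
Consequently, $\sd(R)\le\nvol(R)/d^d$.
\end{theorem}

\begin{proof}
Choose $g_1,\dots,g_N\in R$ whose initial forms generate $R_0$. Each $f\in R$ is, up to an element of arbitrarily large value, a linear combination of monomials $g^\gamma$ with $v(g^\gamma)\ge v(f)$. The topology defined by $v$ is the $\m$-adic one, and $\delta$ is continuous for it. Since $\delta$ has order at most $n$, each $\delta(g^\gamma)$ is an integral linear combination of the elements $g^{\gamma-\alpha}\delta(g^\alpha)$ with $\alpha\le\gamma$ and $|\alpha|\le n$.

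Assume $\delta\ne0$, and put
\[
\tau=\max_{|\alpha|\le n}\big(v(g^\alpha)-v(\delta g^\alpha)\big).
\]
The preceding remarks show that $v(\delta f)\ge v(f)-\tau$ for all $f$, with equality for some $f\neq0$. Therefore $\delta$ induces a nonzero operator $\delta_0$ on $R_0$ of order at most $n$. It is homogeneous of some weight $-\chi$ with $\langle\chi,\xi_0\rangle=\tau$. Applying Lemma~\ref{kollar} to $\delta_0$ and $S_\xi$, we get
\[
\langle\chi,\xi\rangle\le n\Big(1-\tfrac{d-1}{d}\beta(S_\xi)\Big)A(\xi).
\]
Let the ray of $\xi$ tend to that of $\xi_0$. By Lemma~\ref{approx}, $\tau\le nA(v)/d$.

It follows that $\{v\ge nA(v)/d\}\subseteq\m\dif{n}$. Comparing colengths gives $\sd(R)\le(A(v)/d)^d\vol(v)$.
\end{proof}

\section{Differential signature and regularity}

In this section $(R,\m)=\cO_{X,x}$ is normal. To apply Theorem~\ref{volume} without a $\QQ$-Gorenstein hypothesis, we pass to the model of Theorem~\ref{small}.

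\subsection{Small modifications}

Let $\pi\colon Y\to X$ be a small projective birational morphism with $Y$ normal, and let $y\in\pi^{-1}(x)$ be a closed point. Every operator on $R$ extends to $\cO_{Y,y}$, so
\begin{equation}\label{compare}
R\cap\m_y\dif{n}\subseteq\m\dif{n},\qquad\text{and hence}\qquad\sd(R)\le\sd(\cO_{Y,y}).
\end{equation}
This says nothing when $y$ is a smooth point. In that case we move $y$ along a curve and differentiate, in the spirit of \cite{EKL}.

\begin{proposition}\label{curve}
Suppose that $\pi^{-1}(x)$ contains a curve $C$ that meets the smooth locus of $Y$. Then $\sd(R)\le(1-\frac1d)^d$.
\end{proposition}

\begin{proof}
Choose coordinates $z_1,\dots,z_{d-1},t$ near a general point of $C$, with $C=\{z=0\}$. At the point $y=(0,t_0)$, expand
\[
f=\sum f_{\alpha,b}(t_0)\,z^\alpha(t-t_0)^b .
\]
Order the exponents $(\alpha,b)\in\NN^{d-1}\times\NN$ by total degree, and then lexicographically in $\alpha$. Let $\nu_y(f)$ be the least exponent that occurs in $f$.

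Let $V\subseteq\cO(X)$ be a finite-dimensional subspace. The set $\nu_y(V\setminus0)$ is constant for general $y$. We claim that if it contains $(\alpha,b)$ with $b>0$, then it contains $(\alpha,b-1)$.

To see this, choose $f\in V$ with $\nu_y(f)=(\alpha,b)$, depending holomorphically on $t_0$. Let $g\in V$ be its derivative with respect to this parameter. For $(\alpha',b')<(\alpha,b)$, differentiating the identity $f_{\alpha',b'}(t_0)=0$ gives
\[
g_{\alpha',b'}(t_0)=-(b'+1)f_{\alpha',b'+1}(t_0).
\]
Hence $\nu_y(g)=(\alpha,b-1)$, which proves the claim.

Now take $y$ very general, and put
\[
\Lambda=\nu_y(\cO(X)\setminus0),\qquad \Lambda_n=\nu_y\big((\cO(X)\cap\m\dif{n})\setminus0\big).
\]
Since $\cO(X)$ has countable dimension, all these sets are closed under decreasing $b$. By \eqref{compare}, $\Lambda_n$ contains every element of $\Lambda$ of total degree at least $n$. Moreover $\lambda(R/\m\dif{n})=\#(\Lambda\setminus\Lambda_n)$.

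Let $h(\alpha)$ be the number of $b$ with $(\alpha,b)\in\Lambda$. If $|\alpha|+h(\alpha)>n$, then the whole column of $\Lambda$ over $\alpha$ lies in $\Lambda_n$. Therefore
\begin{equation}\label{columns}
\lambda(R/\m\dif{n})\le\sum_{|\alpha|+h(\alpha)\le n}h(\alpha).
\end{equation}

The semigroup $\Lambda$ generates $\ZZ^d$, because $\pi$ is birational. Let $\mathcal C$ be the closed convex cone that it spans. On the projection of $\mathcal C$ to the $\alpha$-coordinates, set $\bar h(\alpha)=\sup\{b\mid(\alpha,b)\in\mathcal C\}$. This function is homogeneous of degree one, with values in $[0,\infty]$.

Any closed subcone of the interior of $\mathcal C$ has all but finitely many of its lattice points in $\Lambda$ \cite[\S1]{KK}. Thus $h(\alpha)/n$ approximates $\bar h(\alpha/n)$ on compact subsets of the interior of the projection. Each term in \eqref{columns} is at most $n$, so the boundary is negligible, and
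\[
\sd(R)\le d!\int_{|\alpha|+\bar h(\alpha)\le1}\bar h(\alpha)\,d\alpha .
\]

Write $\alpha=r\omega$ with $|\omega|=1$. Then $d\alpha=r^{d-2}\,dr\,d\omega$, where $d\omega$ has total mass $1/(d-2)!$ on the standard simplex. A ray with $u=\bar h(\omega)<\infty$ contributes
\[
\int_0^{1/(1+u)}u\,r^{d-1}\,dr=\frac{u}{d(1+u)^d}\le\frac1{d(d-1)}\Big(1-\frac1d\Big)^d,
\]
with equality at $u=1/(d-1)$. A ray with $u=\infty$ contributes nothing. Integrating over $\omega$ gives the result.
\end{proof}

\subsection{A characterization of regularity}

We use two bounds for a singular klt local ring $R'$ of dimension $d$. Liu and Xu \cite{LX19} proved that $\nvol(R')<d^d$. The ordinary double point gap states that $\nvol(R')\le2(d-1)^d$; see \cite{LX19} for $d\le3$ and \cite{ODP} in general.

\begin{theorem}\label{regular}
If $R$ is normal and not regular, then $\sd(R)<1$. More precisely, $\sd(R)\le2(1-\frac1d)^d$.
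\end{theorem}

\begin{proof}
We may assume that $\sd(R)>0$. Then $R$ is $D$-simple \cite[\S4.4]{BJN}. After shrinking $X$, Theorem~\ref{small} gives a small projective morphism $\pi\colon Y\to X$ with $Y$ klt.

Suppose first that some closed point $y\in\pi^{-1}(x)$ is singular. By \eqref{compare} and Theorem~\ref{volume}, we have $\sd(R)\le\nvol(\cO_{Y,y})/d^d$. The two bounds above give the two assertions.

Otherwise $Y$ is smooth along $\pi^{-1}(x)$. This fiber has positive dimension, since otherwise $R$ would be regular by Zariski's main theorem. Now Proposition~\ref{curve} applies.
\end{proof}

Regular rings have signature one \cite{BJN}, so this completes the proof of Theorem~\ref{C}. In dimension two we obtain a full classification.

\begin{corollary}
For a normal $R$ of dimension two, the following are equivalent:
\begin{enumerate}
\item $\sd(R)>0$;
\item $R$ is $D$-simple;
\item $\widehat R\cong\CC[[u,w]]^G$ for a finite group $G\subset\mathrm{GL}_2(\CC)$ without pseudoreflections.
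\end{enumerate}
In this case $\sd(R)=1/|G|$.
\end{corollary}

\begin{proof}
A small modification of a normal surface is an isomorphism. So (2) implies that $R$ is klt, by Theorem~\ref{small}, and klt surface singularities are quotient singularities. The other implications and the formula follow from \cite[\S4.4 and \S7.1]{BJN}.
\end{proof}

We end with the two problems mentioned in the introduction.

\begin{question}
Is every normal $D$-simple complex singularity of klt type?
\end{question}

By Theorem~\ref{lctype}, it would be enough to show that it is of lc type. Our argument uses that hypothesis in Step~3, to reach a model on which the anticanonical system is almost nef.

\begin{question}
Is $\sd(R)\le1/2$ for every normal ring $R$ that is not regular?
\end{question}

The value $1/2$ occurs in every dimension $d\ge2$, for the product of the $A_1$ surface singularity with an affine space.

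\end{document}
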